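\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{hypo}[teor]{Hypothesis}
\theoremstyle{definition}
\newtheorem{prob}[teor]{Problem}
\newtheorem{osse}[teor]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\BB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\ }
\numberwithin{equation}{section}

\title{Well-posedness of induction hardening with a nonlinear,\\ temperature dependent magnetization law}
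\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional time domain model of induction hardening due to H\"omberg, Petzold and Rocca. Their well-posedness theorem concerns a linear magnetic law which does not depend on temperature. We admit strongly monotone laws $H=\nu(z)B-M(x,z,\theta,B)$, where $M$ is bounded by $m_0$ and has Lipschitz constant $m_1$ in the temperature. We prove global existence, uniqueness and Lipschitz stability for arbitrarily large data, without truncating the Joule heat, whenever $m_0m_1\le\eps_0$. The threshold $\eps_0$ is independent of the data and of the final time, and there is no restriction if $m_1=0$. An example shows that uniqueness can fail when $m_0m_1$ is large, however small either one of the two factors is.
\end{abstract}

\section{Introduction}

Induction hardening uses the eddy currents generated by a coil to heat a surface layer of a steel part until it turns into austenite. Quenching then makes this layer hard. The depth of the heated layer is governed by the frequencies of the current and by the magnetic response of the steel. That response is far from linear, because the magnetization saturates in strong fields. It also depends on temperature, because the magnetization disappears near the Curie point.

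A mathematical description couples the eddy current equations, the heat equation and a rate law for the phase fraction $z$. Weak solutions in the time domain were constructed in \cite{H04}. Existence, uniqueness and stability were obtained in \cite{HPR} for the linear law $B=\mu(z)H$. The model derived there lets $\mu$ depend on temperature, but this dependence is dropped in the analysis. Weak entropy solutions and weak-strong uniqueness are studied in \cite{HL}. For nonlinear magnetic laws independent of temperature, with a temperature dependent conductivity, existence results can be found in \cite{CS,CGS,KWZ}; in \cite{CS,CGS} the Joule term is cut off. Existence for a different, viscous model of the Curie transition is proved in \cite{RT}. We know of no global existence and uniqueness theorem for the three-dimensional coupled system with a nonlinear or a temperature dependent magnetic law.

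This paper proves such a theorem for laws with both features. If the magnetization depends on the temperature $\theta$, then $\theta_t$ induces an electric field, whose Joule heat in turn drives $\theta_t$. This feedback is critical for the parabolic scaling, so Gronwall's lemma does not control it. Its strength is the product $m_0m_1$ of the saturation level and the thermal slope of the magnetization. The problem is globally well posed for all data if this material number is small (Theorem~\ref{th1}), and it can be ill posed otherwise (Theorem~\ref{th2}). As in \cite{HPR}, the conductivity depends on the phase but not directly on the temperature.

The main step is an interpolation inequality for the electric field whose leading constant involves $m_0$ but not the data. Several tools are borrowed. We use the weighted Stokes estimates of \cite{BBS}, where laws that are linear at infinity are also exploited. The pointwise interpolation arguments go back to Hedberg \cite{He} and Oru (see \cite{BM}). The higher integrability estimate follows the method of \cite{ABES}.

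Section~2 describes the model and Section~3 states the results. Section~4 contains the proof of well-posedness, and Section~5 the counterexample.

\section{The model}

The hold-all domain $D$, the coil $\Omega$ and the workpiece $\Sigma$ are bounded $C^{1,1}$ domains in $\RR^3$ with connected boundaries of arbitrary genus. The sets $\overline\Omega,\overline\Sigma\subset D$ are disjoint. We put $G=\Omega\cup\Sigma$, $Q_t=\Sigma\times(0,t)$ and $Q=Q_T$. The conductivity and the reluctivity are
\[
(\sigma,\nu)=(\sigma_w(z),\nu_w(z))\ \text{in }\Sigma,\qquad (\sigma,\nu)=(\sigma_i,\nu_i)\ \text{in }\Omega,\qquad (\sigma,\nu)=(0,\nu_0)\ \text{in }D\setminus G .
\]
For the vector potential $A$ we write throughout
\[
e=A_t,\qquad B=\curl A,\qquad H=h(x,z,\theta,B):=\nu(x,z)B-M(x,z,\theta,B),
\]
where $M=0$ outside $\Sigma$. We keep the formulation and the normalization of \cite{HPR}. Let
\[
\XX=\{v\in H^1(D)^3:\ \dive v=0,\ v\times n=0\text{ on }\partial D\},\qquad \|v\|_\XX=\|\curl v\|_{L^2(D)} .
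\]
This norm is equivalent to that of $H^1(D)$. The system reads
\begin{align}
&\int_G\sigma A_t\cdot v+\int_D H\cdot\curl v=u(t)\int_\Omega J_0\cdot v\quad\text{for all }v\in\XX,\label{eqA}\\
&\theta_t-\Delta\theta=S:=\sigma|A_t|^2-f(\theta,z)z_t\ \text{ in }Q,\qquad \partial_n\theta+\theta=g\ \text{ on }\partial\Sigma\times(0,T),\label{eqth}\\
&z_t=(z_{eq}(\theta)-z)^+/\tau(\theta)\ \text{ in }Q,\label{eqz}\\
&A(0)=A_0,\qquad\theta(0)=\theta_0,\qquad z(0)=0 .\label{ini}
\end{align}
The problem of \cite{HPR} is the case $M=0$, $\nu=1/\mu$.

\section{Well-posedness results}

\subsection{Notation and preliminaries}

Functions defined on $\Sigma$ are extended by zero unless stated otherwise. We denote balls by $\BB_r(x)$ and maximal operators by $\cM$, and we set
\[
\av{\phi}_r(x)=\Big(r^{-3}\int_{\BB_r(x)}|\phi|^2\Big)^{1/2}.
\]
We abbreviate $L^a(0,t;Y)$ by $L^aY$, and $W^{2,1}_s=W^{1,s}L^s\cap L^sW^{2,s}$. The following known results will be used. In (P1)--(P4), $O$ is a bounded $C^{1,1}$ domain and $1<s<\infty$. In (P1) and (P2), $\omega$ is a Muckenhoupt $A_s$ weight, the norms are those of $L^s(O,\omega\,dx)$, and the constants depend only on $O$, $s$ and the $A_s$ constant.

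\begin{itemize}
\item[(P1)] If $-\Delta w+\nabla\pi=\dive\Xi$ in $O$, $w=0$ on $\partial O$ and $\int_O\pi=0$, then $\|\nabla w\|+\|\pi\|\le C(\|\Xi\|+\|\dive w\|)$; see \cite{BBS}.

\item[(P2)] If $\varphi\in H^2(O)\cap H^1_0(O)$, then $\|\nabla\varphi\|+\|\nabla^2\varphi\|\le C\|\Delta\varphi\|$. This is the weighted Calder\'on--Zygmund inequality \cite{CF}, after flattening and odd reflection. The lower order terms are controlled by $|\varphi|+|\nabla\varphi|\le C\cM(\Delta\varphi)$.

\item[(P3)] For a positive $\hat\sigma\in C(\overline O)$ put $\Pi k=k-\nabla\varphi$, where $\varphi=0$ on $\partial O$ and $\dive(\hat\sigma^{-1}(k-\nabla\varphi))=0$. Then $\Pi$ is bounded on $L^s(O)$. Its norm depends on $\hat\sigma$ only through its bounds and its modulus of continuity \cite{AQ}.

\item[(P4)] If $\overline\Sigma\subset O$ and $\mu$ is bounded away from zero and uniformly continuous on each of $\Sigma$ and $O\setminus\overline\Sigma$, then $\dive\mu\nabla:W^{1,s}_0(O)\to W^{-1,s}(O)$ is an isomorphism \cite{ERS}.

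\item[(P5)] The heat kernel $\cK(t,x,y)$ of $\Sigma$ with the Robin condition is symmetric, and
\[
|\cK|+t^{1/2}|\nabla\cK|+t|\cK_t|\le Ct^{-3/2}\exp\big(-|x-y|^2/(Ct)\big).
\]
This combines the Gaussian bound \cite{Da} with \cite{Dav} and the local gradient estimate \cite{Li}. In particular maximal $L^s$ regularity holds.

\item[(P6)] (Fefferman--Phong inequality.) Let $\varrho=|x|+|t|^{1/2}$, $\alpha\in\{1,2\}$ and $p>2$. Suppose that the quadratic mean of $V$ over each parabolic cylinder of radius $r\le r_0$ is at most $v_0r^{-\alpha}$. Then
\[
\|(\varrho^{\alpha-5}1_{\{\varrho<r_0\}})*(V\phi)\|_{L^p(\RR^4)}\le C_p\,v_0\|\phi\|_{L^p(\RR^4)} .
\]
Indeed, localize to cylinders of radius $r_0$. By the Muckenhoupt--Wheeden inequality \cite{MW,PW}, the $L^p$ norm of the potential is bounded by that of the fractional maximal function of $V\phi$. The latter is at most $Cv_0(\cM|\phi|^2)^{1/2}$.

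\item[(P7)] An operator which is bounded between two complex interpolation scales and invertible at an interior parameter is invertible at nearby parameters, with consistent inverses. The neighbourhood and the norms of the inverses depend only on the given bounds (\v Ne\u\i berg's theorem; see \cite{ABES,KMM}).
\end{itemize}

\subsection{Hypotheses}

Let $\theta^0$ be the solution of the linear problem \eqref{eqth} with $S=0$ and $\theta^0(0)=\theta_0$.

\begin{hypo}\label{hyp}
There are $\Lambda\ge1$, $m_0>0$ and $m_1,m_2\ge0$ such that:
\begin{itemize}
\item[(i)] $\sigma_w,\nu_w$ are $\Lambda$-Lipschitz on $[0,1]$, and $\sigma_w,\nu_w,\sigma_i,\nu_i,\nu_0\in[\Lambda^{-1},\Lambda]$;
\item[(ii)] $M$ is measurable in $x$, $|M|\le m_0$, and
\begin{gather*}
|M(x,z,\theta,B)-M(x,z',\theta',B')|\le\Lambda|B-B'|+m_1|\theta-\theta'|+m_2|z-z'|,\\
(h(x,z,\theta,B)-h(x,z,\theta,B'))\cdot(B-B')\ge\Lambda^{-1}|B-B'|^2;
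\end{gather*}
\item[(iii)] $u\in H^1(0,T)$ and $J_0\in L^2(\Omega)^3$;
\item[(iv)] $\tau,z_{eq},f$ are bounded and Lipschitz, $\tau\ge\Lambda^{-1}$ and $0\le z_{eq}\le1$;
\item[(v)] $\theta_0$ and $g$ are bounded, and $\theta^0\in W^{2,1}_6(Q)$ if $m_1>0$;
\item[(vi)] $A_0\in\XX$, and \eqref{eqA} holds at $t=0$ with some $e_0\in\XX$ in place of $A_t$.
\end{itemize}
\end{hypo}

The last part of (v) holds for smooth compatible data, for instance if $\theta_0=g$ is constant. Condition (vi) holds for a process started from rest, that is, $A_0=0$, $u(0)=0$ and $M(x,0,\theta_0,0)=0$.

\subsection{Weak formulation and main theorems}

\begin{prob}\label{problem}
Find $(A,\theta,z)$ satisfying \eqref{eqA}--\eqref{ini} such that
\begin{equation}\label{reg}
\begin{gathered}
A\in H^1(0,T;\XX),\qquad A_t\in L^\infty(0,T;L^2(G)),\qquad A_t\in L^4(Q)\ \text{ if }m_1>0,\\
\theta-\theta^0\in W^{2,1}_{5/3}(Q),\qquad z\in W^{1,\infty}(0,T;L^\infty(\Sigma)),\qquad 0\le z\le1 .
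\end{gathered}
\end{equation}
\end{prob}

\begin{teor}\label{th1}
There is $\eps_0>0$, depending only on $D,\Omega,\Sigma$ and $\Lambda$, with the following property. If Hypothesis~\ref{hyp} holds and
\begin{equation}\label{small}
m_0m_1\le\eps_0,
\end{equation}
then Problem~\ref{problem} has exactly one solution. If bars denote the differences of two sets of data $(A_0,\theta_0,u,g)$ and of the corresponding solutions, then
\begin{multline}\label{stab}
\|\bar A\|_{L^\infty L^2(G)\cap L^2\XX}+\|\bar A_t\|^2_{L^2L^2(G)}+\|\bar\theta\|_{L^1L^2(\Sigma)}+m_1\|\bar\theta\|_{L^2(Q)}+\|\bar z\|_{W^{1,1}L^2(\Sigma)}\le Cd,\\
d:=\|\bar A_0\|_\XX+\|\bar\theta_0\|_{L^2(\Sigma)}+\|\bar u\|_{L^2(0,T)}+\|\bar g\|_{L^2L^2(\partial\Sigma)} .
\end{multline}
The constant $C$ depends on the two solutions only through the norms in Hypothesis~\ref{hyp} and \eqref{reg}.
\end{teor}

\begin{teor}\label{th2}
For any $D,\Omega,\Sigma$ there are $\Lambda,T,E_0>0$ such that, for every $m_0>0$, some law and some data satisfy Hypothesis~\ref{hyp} with $m_1=E_0/m_0$, and Problem~\ref{problem} has two different solutions.
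\end{teor}

\begin{osse}
(a) If $m_1=0$, then \eqref{small} is void. This covers the law of \cite{HPR} and saturating nonlinearities of any size. Condition (vi) is necessary for a solution in the class of \cite{HPR} to exist. We do not need the assumption made there that $\sigma$ and $\mu$ are continuous and positive on all of $\overline D$.

(b) Our uniqueness class is larger than that of \cite{HPR}, and \eqref{stab} involves weaker norms on both sides. In particular $\bar u'$ does not appear. The additional regularity stated in \cite{HPR} for the linear law, such as $\theta\in L^\infty(Q)$, is not claimed for nonlinear laws.

(c) By Theorem~\ref{th2}, condition \eqref{small} is optimal in the class of Hypothesis~\ref{hyp}, up to the value of $\eps_0$, which we do not compute. The law in the example depends on $x$. We do not know whether \eqref{small} is needed for spatially homogeneous laws.
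\end{osse}

\section{Proof of Theorem~\ref{th1}}

We first study the magnetic equation alone. Then we construct a global solution, derive scale invariant bounds for every solution, and use them to prove \eqref{stab}.

Two kinds of constants must be kept apart. \emph{Structural} constants depend only on $D,\Omega,\Sigma,\Lambda$. They are denoted by $c$, and $a\lesssim b$ means $a\le cb$. Constants $C$ may also depend on $T$ and on everything in Hypothesis~\ref{hyp}.

\subsection{The magnetic equation with given coefficients}

\begin{lemm}\label{mono}
Let $t_1\le T+1$, with $u$ constant beyond $T$. Let $z:Q_{t_1}\to[0,1]$ satisfy $z(0)=0$ and $|z_t|\le\Lambda$. Let $\tilde M(x,t,B)$ satisfy the bound and the conditions in $B$ of Hypothesis~\ref{hyp}(ii). Suppose that (vi) holds for $\tilde M$ and that $|\tilde M(x,t,B)-\tilde M(x,s,B)|\le\int_s^t\gamma(x,\cdot)$ for $s<t$, with $\Gamma=\|\gamma\|_{L^2(Q_{t_1})}<\infty$. Then \eqref{eqA} with $H=\nu B-\tilde M$ and $A(0)=A_0$ has a unique solution in $H^1(0,t_1;\XX)$, and
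\begin{gather}
\|A\|_{L^\infty L^2(G)\cap L^2\XX}\le C,\qquad \|e\|^2_{L^2L^2(G)}+\|A\|^2_{L^\infty\XX}\le C(1+\Gamma),\label{en1}\\
\|e\|_{L^\infty L^2(G)\cap L^2\XX}\le c\Gamma+C .\label{en2}
\end{gather}
\end{lemm}

\begin{proof}
Use the implicit Euler scheme. Each step is a strongly monotone problem in $\XX$, and by (vi) the scheme also holds at step zero, with difference quotient $e_0$. The following tests are made on the scheme. Testing with $A$ and using Gronwall's lemma gives the first bound. Testing with $e$ and using $|M|\le m_0$ gives
\[
\|e\|^2_{L^2L^2(G)}+\|A\|^2_{L^\infty\XX}\le C(1+\|e\|_{L^2\XX}).
\]
By monotonicity, $H_t\cdot\curl e\ge\Lambda^{-1}|\curl e|^2-(\gamma+c|B|)|\curl e|$. So testing the differentiated equation with $e$ gives
\[
\|e\|^2_{L^\infty L^2(G)\cap L^2\XX}\le c\Gamma^2+C\big(1+\|e\|^2_{L^2L^2(G)}\big).
\]
Young's inequality now yields \eqref{en2} and \eqref{en1}. The limit is identified by Minty's argument. Uniqueness follows by testing the difference of two equations with the difference of the solutions.
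\end{proof}

\subsection{The pressure and the air gap}

The test functions in \eqref{eqA} are solenoidal, so localization produces a pressure. Moreover, the equation is elliptic in the air. Both effects are nonlocal, and we estimate them here at a fixed time.

Fix a small $r_*$ such that the reflection $\iota$ across $\partial\Sigma$ is a bi-Lipschitz involution of $\{\dist(\cdot,\partial\Sigma)<2r_*\}$. Put
\[
U=\{\dist(\cdot,\Sigma)<r_*\},\qquad N=U\setminus\overline\Sigma,\qquad\Sigma_\ell=\{x\in\Sigma:\dist(x,\partial\Sigma)<\ell\}.
\]
Then $\overline U\subset D\setminus\overline\Omega$, and $N$ is a connected $C^{1,1}$ domain. Let $\cE$ be the extension from $\Sigma$ by reflection, multiplied by a fixed cut-off function supported in $U$.

Let $\hat\sigma:\Sigma\to[\Lambda^{-1},\Lambda]$ be extended to $U$ by reflection. Let $F\in L^2(U)^3$ satisfy $\curl F+\nabla\pi=0$ in $N$, with $\int_N\pi=0$. Define $P=\pi$ in $N$, and define $P$ in $\Sigma$ by
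\begin{equation}\label{defP}
\int_\Sigma\hat\sigma^{-1}P\,\Delta\varphi=\int_N\hat\sigma^{-1}\big(F\cdot\curl\cE\nabla\varphi-\pi\dive\cE\nabla\varphi\big)\quad\text{for all }\varphi\in H^2(\Sigma)\cap H^1_0(\Sigma).
\end{equation}
Ne\v cas' inequality and (P2) give
\begin{equation}\label{PLs}
\|P\|_{L^s(U)}\lesssim\|F\|_{L^s(U)},\qquad2\le s\le6 .
\end{equation}

\begin{lemm}\label{press}
Let $F\in L^s(U)$ and $\hat\sigma\in W^{1,q}(\Sigma)$, where $2\le s\le3$ and $1/s+1/q=1/2$. Let $v,k\in L^2(\Sigma)$, with $\dive v=0$ in $\Sigma$. Suppose that $\hat\sigma v+\curl F=k$ holds on solenoidal test functions in $H^1_0(U)$. Then
\[
\hat\sigma v+\curl F+\nabla P=\Pi k+k_1\quad\text{in }H^{-1}(U),
\]
where $\Pi$ is the operator of (P3) on $\Sigma$, $k_1$ is supported in $\overline\Sigma$ and linear in $F$, and $\|k_1\|_2\lesssim\|\nabla\hat\sigma\|_q\|F\|_s$.
\end{lemm}

\begin{proof}
By de Rham's theorem, $\hat\sigma v+\curl F+\nabla\pi=k$ for some $\pi\in L^2(U)$ with $\int_N\pi=0$. Test this with $\hat\sigma^{-1}\cE\nabla\varphi$, use $\int_\Sigma v\cdot\nabla\varphi=0$, and subtract \eqref{defP}. We obtain
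\[
\int_\Sigma(\pi-P)\dive(\hat\sigma^{-1}\nabla\varphi)=\int_U\big(F\times\nabla\hat\sigma^{-1}-P\nabla\hat\sigma^{-1}\big)\cdot\cE\nabla\varphi-\int_\Sigma\hat\sigma^{-1}k\cdot\nabla\varphi .
\]
The first integral on the right is at most $c\|\nabla\hat\sigma\|_q\|F\|_s\|\nabla\varphi\|_2$. Since $q>3$, the operator $\dive\hat\sigma^{-1}\nabla$ maps $H^2\cap H^1_0$ onto $L^2$. Hence $\pi-P=\varphi_1+\varphi_2$, where $\varphi_1,\varphi_2\in H^1_0(\Sigma)$ are the variational solutions associated with the two integrals. We have $k-\nabla\varphi_2=\Pi k$, and we put $k_1=-\nabla\varphi_1$.
\end{proof}

\begin{lemm}\label{air}
Suppose that $F=\nu_0\curl w$ in $N$ with $w\in\XX$. Let $\ell=K\delta$, where $K\ge1$ and $\ell$ is below a structural constant. For $x\in\Sigma$ put
\[
a=(|\nabla w|+\delta^{-1}|w|)1_\Sigma,\quad\omega_x(y)=\Big(1+\frac{|y-x|}\ell\Big)^{-5/2},\quad\Psi(x)^2=\av{a}_{2\ell}^2(x)+\ell^{-3}\int_{\Sigma_\ell}\omega_xa^2 .
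\]
There is a function $b$ with $\|b\|_{L^6(U)}\lesssim\|w\|_\XX$ such that, in $\Sigma$,
\begin{gather}
\av{P}_{2\ell}\lesssim\Psi+\av{b}_{2\ell},\label{air1}\\
\ell^{-2}\av{w}_{2\ell}^2+\ell^{-1}\av{P}_{2\ell}\av{w}_{2\ell}\lesssim K^{-1/6}\Psi^2+K^{1/6}\av{b}_{2\ell}^2 .\label{air2}
\end{gather}
Moreover $\|\Psi\|_{L^s(\Sigma)}\lesssim\|\av{a}_\ell\|_{L^s(\Sigma)}$ for $s\in\{5,\infty\}$. If $w$ depends on time, then $\sup_\Sigma\int_I\Psi^2\lesssim\sup_\Sigma\int_I\av{a}_\ell^2$ for every interval $I$.
\end{lemm}

\begin{proof}
The pair $(w,\pi)$ solves the homogeneous Stokes system in $N$. Let $(w',\pi')$ solve the same system with $w'=w$ on $\partial\Sigma$, $w'=0$ on $\partial U$ and $\int_N\pi'=0$. Take $\zeta\in C_c^\infty(U)$ equal to $1$ near $\overline\Sigma$ and on the support of the cut-off in $\cE$. Then $(w'',\pi'')=(\zeta w-w',\zeta\pi-\pi')$ solves a Stokes system with zero boundary values. Its force in $L^2\subset W^{-1,6}$, its divergence in $L^6$ and the mean of $\pi''$ are bounded by $c\|w\|_\XX$. Split $P=P'+P''$ accordingly in \eqref{defP}, and put $b=|\nabla w''|1_N+|P''|$. By (P1) and (P2), $\|b\|_6\lesssim\|w\|_\XX$.

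Fix $x\in\Sigma$. Let $x'=\iota(x)$ if $x\in\Sigma_{2r_*}$, and $x'=x$ otherwise. The weight $\omega=\omega_x+\omega_{x'}$ belongs to $A_1$, uniformly in $x$ and $\ell$. It is comparable to $\omega\circ\iota$ on $N$, and $\omega\lesssim\omega_x$ on $\Sigma_\ell$. Let $W$ be the reflection of $w|_\Sigma$, cut off at distance $\delta$ from $\Sigma$. Its support $N_\delta\subset\overline N$ satisfies
\[
\int_{N_\delta}\omega\lesssim\delta\ell^2,\qquad\int_{N_\delta}(|\nabla W|+\delta^{-1}|W|)^2\omega\lesssim\ell^3\Psi(x)^2 .
\]
Apply (P1) to $w'-W$ with $s=2$, and then \eqref{defP} and (P2) with the weight $\omega^{-1}$. This gives $\int_U|P'|^2\omega\lesssim\ell^3\Psi(x)^2$, and \eqref{air1} follows. With $s=3/2$, (P1) and H\"older's inequality on $N_\delta$ give
\[
\Big(\ell^{-3}\int_N|\nabla(w'-W)|^{3/2}\omega\Big)^{2/3}\lesssim K^{-1/6}\Psi(x).
\]
Extend $w'-W$ and $w''$ by zero to $\Sigma$, which fills a fixed fraction of $\BB_{2\ell}(x)$. The Sobolev--Poincar\'e inequality applies to both, while $W$ and $w1_\Sigma$ have quadratic means at most $c\delta\Psi(x)$ on this ball. Hence $\ell^{-1}\av{w}_{2\ell}\lesssim K^{-1/6}\Psi+\av{b}_{2\ell}$, which implies \eqref{air2}.

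By Fubini's theorem, the second term of $\Psi^2$ is at most $c\,\mathcal T(\av{a}_\ell^2)$, where $\mathcal T\phi(x)=\ell^{-3}\int_{\Sigma_{2\ell}}\omega_x\phi$. Summing over dyadic annuli, we find
\[
\mathcal T1(x)\lesssim\Big(1+\frac{\dist(x,\partial\Sigma)}{\ell}\Big)^{-1/2},\qquad\ell^{-3}\int_\Sigma(\mathcal T1(x))^{3/2}\omega_x(y)\,dx\lesssim\sum_{i\ge0}2^{-i/4}\quad(y\in\Sigma_{2\ell}).
\]
Since $(\mathcal T\phi)^{5/2}\le(\mathcal T1)^{3/2}\mathcal T(\phi^{5/2})$, the operator $\mathcal T$ is bounded on $L^{5/2}$ and on $L^\infty$. The first term of $\Psi^2$ is bounded by a local average of $\av{a}_\ell^2$. These bounds are linear in $\av{a}_\ell^2$, so they can also be integrated in time.
\end{proof}

\subsection{Estimates for the linear problem}

We say that $\sigma$ is \emph{$Z$-regular} if there is a $Z$-Lipschitz function $\hat\sigma:\Sigma\to[\Lambda^{-1},\Lambda]$ whose projection $\Pi$ satisfies
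\[
\|\sigma-\hat\sigma\|_{L^\infty(\Sigma)}\,\|\Pi\|_{L^5\to L^5}\le\eps_1 .
\]
The structural constant $\eps_1$ is fixed in the next proof. For time independent $\sigma,\nu$, for $|\arg\lambda|\le3\pi/4$ and $\delta=|\lambda|^{-1/2}$, consider in the complexification of $\XX$ the problem
\begin{equation}\label{res}
\lambda\int_G\sigma w\cdot v+\int_D\nu\curl w\cdot\curl v=\int_DM\cdot\curl v+\int_Gk\cdot v\quad\text{for all }v .
\end{equation}
By the Lax--Milgram lemma it has a unique solution, which is analytic in $\lambda$ and satisfies
\begin{equation}\label{res0}
\|w\|_\XX+\delta^{-1}\|w\|_{L^2(G)}\lesssim\|M\|_2+\delta\|k\|_2 .
\end{equation}

\begin{lemm}\label{resol}
Let $\sigma$ be $Z$-regular, $k=0$, $M=0$ outside $\Sigma$, and $\delta\le\delta_0(Z)$. Then
\begin{equation}\label{res5}
\|w\|_{L^5(\Sigma)}\lesssim\delta\|M\|_5 .
\end{equation}
If $\sigma=\hat\sigma$ in $\Sigma$, then also
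\begin{equation}\label{resinf}
\sup_{x\in\Sigma}\Big(\delta^{-3}\int_{\BB_\delta(x)\cap\Sigma}|w|^6\Big)^{1/6}\lesssim\delta\|M\|_\infty+(1+Z)\delta^{1/2}\|M\|_2 .
\end{equation}
\end{lemm}

\begin{proof}
Apply Lemma~\ref{press} with $v=\lambda w$, $F=\nu\curl w-M$ and $s=2$. This gives
\[
\lambda\hat\sigma w1_\Sigma+\curl F+\nabla P=\tilde k:=\Pi(\lambda(\hat\sigma-\sigma)w)+k_1,\qquad\|k_1\|_2\lesssim Z\|M\|_2 .
\]
Let $\ell=K\delta$, and let $\eta$ be a cut-off function between $\BB_\ell(x)$ and $\BB_{2\ell}(x)$. Test with the conjugate of $\eta^2w$. Use $\|\nabla(\eta w)\|_2^2=\|\curl(\eta w)\|_2^2+\|w\cdot\nabla\eta\|_2^2$, and $|\lambda|\alpha+\beta\lesssim|\lambda\alpha+\beta|$ for $\alpha,\beta\ge0$. We obtain
\[
\av{a}_\ell^2\lesssim\av{M}_{2\ell}^2+\delta^2\av{\tilde k}_{2\ell}^2+\ell^{-2}\av{w}_{2\ell}^2+\ell^{-1}\av{P}_{2\ell}\av{w}_{2\ell}.
\]
Insert \eqref{air2} and take $L^s(\Sigma)$ norms of the square roots, $s\in\{5,\infty\}$. For a large structural $K$ the term with $\Psi$ is absorbed, so that
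\[
\|\av{a}_\ell\|_s\lesssim\|M\|_s+\|\av{b}_{2\ell}\|_s+\delta\|\av{\tilde k}_{2\ell}\|_s .
\]
For $s=5$ the right-hand side is at most $c(1+Z\delta^{1/10})\|M\|_5+c\eps_1\delta^{-1}\|w\|_{L^5(\Sigma)}$. For $s=\infty$ and $\sigma=\hat\sigma$ it is at most $c\|M\|_\infty+c(1+Z)\delta^{-1/2}\|M\|_2$. By Sobolev's inequality, the local $L^6$ mean in \eqref{resinf} is at most $c\delta\av{a}_\ell(x)$. This proves \eqref{resinf}. It also gives $\|w\|_{L^5(\Sigma)}\lesssim\delta\|\av{a}_\ell\|_5$, and \eqref{res5} follows if $\eps_1$ is small and $Z\delta^{1/10}\le1$.
\end{proof}

\begin{prop}\label{key}
In Lemma~\ref{mono}, let $t_1\le T$ and let $\tilde M=M(x,t)$ be independent of $B$. Put $L=\|M_t\|_{L^2(Q_{t_1})}$. If $\sigma(t)$ is $Z$-regular for every $t\le t_1$, then
\begin{equation}\label{GN}
\|e\|^2_{L^4(Q_{t_1})}\le c\,m_0L+C(1+L)^{11/12},
\end{equation}
where $C$ depends on $Z$ but not on $L$. If $\sigma(t)$ is itself $Z$-Lipschitz in $\Sigma$ for every $t$, then there is $r_0>0$, depending on $Z$, $L$ and the data, such that
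\begin{equation}\label{half}
\av{(A(t)-A(t-r^2))1_\Sigma}_r(x)\lesssim m_0r\qquad(x\in\Sigma,\ t\le t_1,\ r\le r_0).
\end{equation}
Here $A(t)=A_0+te_0$ for $t<0$.
\end{prop}

\begin{proof}
\step{Extension in time.}
Extend $z,M,u$ as constants in time outside $[0,t_1]$, and continue $A$ up to $t_1+1$ by Lemma~\ref{mono}. Let $\chi\in C_c^\infty(-1,t_1+1)$ be a cut-off function equal to $1$ on $[-1/2,t_1]$. Put $\hat A=\chi A$, $\hat e=\hat A_t$, $\hat M=\chi M$. By (vi), for all times,
\begin{gather*}
\sigma\hat e+\curl(\nu\curl\hat A)=\curl(\hat M+R)+k\quad\text{in }\XX',\\
R=\chi\min(t,0)\,\nu\curl e_0,\qquad k=\chi uJ_0+\sigma\chi'A .
\end{gather*}
By \eqref{en1} and \eqref{en2} we have
\begin{gather*}
\|R_t\|_{L^\infty L^2}+\|k\|_{L^\infty L^2}\le C,\qquad\|k_t\|^2_{L^2L^2}\le C(1+L),\\
\|\hat M_t\|_{L^2L^2}+\|\hat e\|_{L^2\XX}+\|(\sigma\hat e)_t\|_{L^2\XX'}\le cL+C .
\end{gather*}
Let $D_s$ be the time difference with step $s$. Plancherel's theorem gives
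\[
\int_{|s|<1}\int_\RR\int_GD_s(\sigma\hat e)\cdot D_s\hat e\;dx\,dt\,\frac{ds}{s^2}\lesssim\|(\sigma\hat e)_t\|_{L^2\XX'}\|\hat e\|_{L^2\XX}.
\]
The integrand is at least $(2\Lambda)^{-1}|D_s\hat e|^2-cs^2|\hat e|^2$. Therefore
\begin{equation}\label{H12}
\|\hat e\|_{H^{1/2}(\RR;L^2(G))}\le cL+C .
\end{equation}

\step{Frequency decomposition.}
Let $\delta_j=2^{-j-1}\delta_0$. Let $1=\Delta_{-1}+\sum_{j\ge0}\Delta_j$ be a smooth Littlewood--Paley decomposition in time, where $\Delta_j$ has frequencies in $[\delta_j^{-2},16\delta_j^{-2}]$ in absolute value. By \eqref{en1}, $\|\Delta_{-1}\hat e\|_{L^\infty\XX}\le C$.

Fix $t\in[0,t_1]$ and freeze the coefficients at $t$. As a function of $s$, $\hat A$ solves the frozen equation with right-hand side
\[
\curl\hat M(s)+\curl\big[R(s)+(\nu(t)-\nu(s))\curl\hat A(s)\big]+k(s)+(\sigma(t)-\sigma(s))\hat e(s).
\]
Take Fourier transforms in $s$. Each of $\Delta_j\hat A(t)$ and $\delta_j^2\Delta_j\hat e(t)$ is then the convolution, evaluated at $t$, of this right-hand side with an operator valued kernel of mean zero. The symbol of the kernel is a smooth cut-off times the solution operator of \eqref{res} on the imaginary axis. By Cauchy's estimates, the kernel and $\delta_j^2$ times its derivative obey \eqref{res0}--\eqref{resinf} with $\delta=\delta_j$, multiplied by
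\[
\kappa_j(s)=\delta_j^{-2}(1+|s|/\delta_j^2)^{-4}.
\]
Write either convolution as $w_j(t)+r_j(t)$, where $w_j$ is the contribution of $\curl\hat M$. Since the kernel has mean zero, we may subtract $\hat M(t)$, $R(t)$ and $k(t)$ from $\hat M(s)$, $R(s)$ and $k(s)$.

We estimate $r_j$ by \eqref{res0}. The term with $R$ contributes $C\delta_j^2$. The other three contribute, in this order and up to a factor $C$,
\begin{gather*}
\min\big(\delta_j\|\hat A\|_{L^2\XX},\,\delta_j^2\|\hat A\|_{L^\infty\XX}\big),\qquad\min\big(\delta_j\|k\|_{L^\infty L^2},\,\delta_j^2\|k_t\|_{L^2L^2}\big),\\
\min\big(\delta_j\|\hat A\|_{L^\infty L^2(G)},\,\delta_j^2\|\hat e\|_{L^2L^2(G)}\big).
\end{gather*}
The first entry of the last minimum comes from an integration by parts in $s$. Thus
\begin{equation}\label{rem}
\|r_j(t)\|_\XX+\delta_j^{-1}\|r_j(t)\|_{L^2(G)}\le C\min\big(\delta_j,\ \delta_j^2(1+L)^{1/2}\big).
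\end{equation}

\step{Proof of \eqref{GN}.}
Put $a_1=\sup_{j\ge0}\delta_j^{-1}|\Delta_j\hat e|$ and $a_2=\sup_{j\ge0}\delta_j^{1/5}|\Delta_j\hat e|$. Then
\[
\sum_{j\ge0}|\Delta_j\hat e|\le\sum_{j\ge0}\min(\delta_ja_1,\delta_j^{-1/5}a_2)\lesssim a_1^{1/6}a_2^{5/6}.
\]
With norms over $Q_{t_1}$, H\"older's inequality gives $\|e\|_4^2\le c\|a_1\|_2^{1/3}\|a_2\|_5^{5/3}+C$. By \eqref{H12}, $\|a_1\|_2\le cL+C$.

To bound $a_2$, note that $\sum_j\delta_j^{-4}\kappa_j(s)\lesssim|s|^{-3}$. Also $|D_s\hat M|\lesssim\min(m_0,|s|\,\cM\hat M_t)$, where $\cM$ acts in time. From \eqref{res5} and Jensen's inequality,
\[
\sum_j\|\delta_j^{-9/5}w_j\|_5^5\lesssim\int_\RR\|D_s\hat M\|_{L^5(\Sigma\times\RR)}^5\frac{ds}{|s|^3}\lesssim m_0^3\|\cM\hat M_t\|^2_{L^2(\Sigma\times\RR)}\lesssim m_0^3(L+C)^2 .
\]
From \eqref{rem} and $\|r\|_{L^5(\Sigma)}\lesssim\|r\|_{L^2(\Sigma)}^{1/10}\|r\|_\XX^{9/10}$,
\[
\sum_j\|\delta_j^{-9/5}r_j\|_5\le C\sum_j\min\big(\delta_j^{-7/10},\ \delta_j^{3/10}(1+L)^{1/2}\big)\le C(1+L)^{7/20}.
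\]
Hence $\|a_2\|_5^{5/3}\le cm_0L^{2/3}+C(1+L)^{7/12}$, and \eqref{GN} follows.

\step{Proof of \eqref{half}.}
Now $C$ may depend on $L$. We have $\|D_s\hat M(t)\|_2\le C|s|^{1/2}$. By \eqref{resinf} and \eqref{rem}, the $L^6$ means of $\Delta_j\hat A(t)$ and $\delta_j^2\Delta_j\hat e(t)$ over $\BB_{\delta_j}(x)\cap\Sigma$ are at most $\beta_j:=cm_0\delta_j+C\delta_j^{3/2}$. The same argument applies for $t<0$. A piece with $\delta_j\le r$ contributes at most $c\beta_j$ to \eqref{half}, by a covering argument. A piece with $\delta_j>r$ contributes at most $c(r/\delta_j)^2(\delta_j/r)^{1/2}\beta_j$, by integration in time and H\"older's inequality. The piece $\Delta_{-1}\hat A$ contributes $Cr^{3/2}$. The sum is at most $cm_0r+Cr^{3/2}|\log r|$, which proves \eqref{half} for $t\ge0$. For $t<0$ the left-hand side is at most $cr^{3/2}\|e_0\|_\XX$.
\end{proof}

\subsection{Existence of a global solution}

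\step{Regularity of the phase fraction.}
The solution of \eqref{eqz} at a point $x$ is a Lipschitz function of $\theta(x,\cdot)\in L^1(0,t)$. Hence $|\nabla z(x,t)|\le C\int_0^t|\nabla\theta(x,s)|\,ds$. By (P5), $\int_0^\infty|\nabla\cK|\,dt\lesssim|x-y|^{-2}$, and Hardy's inequality gives
\begin{equation}\label{gradz}
\int_0^t|\nabla(\theta-\theta^0)(x,s)|\,ds\le C\int_0^t\!\int_\Sigma\frac{1+|e(y,s)|^2}{|x-y|^2}\,dy\,ds\le C\big(1+\|e\|^2_{L^2(0,t;\XX)}\big).
\end{equation}
For bounded $\theta_0$ and $g$, (P5) also gives $\int_0^T|\nabla\theta^0(x,s)|\,ds\le C(1+|\log\dist(x,\partial\Sigma)|)$. So $z(t)$ is bounded in $W^{1,q}(\Sigma)$ for every $q<\infty$, in terms of $\|e\|_{L^2(0,t;\XX)}$. If $m_1>0$, then $\nabla\theta^0$ is bounded by (v), and $q=\infty$ is allowed.

\step{Approximation.}
For $n\in\mathbb N$, replace $\theta(t)$ by $\theta((t-1/n)^+)$ in $M$, in $f$ and in \eqref{eqz}. Replace the Joule term by $\min(n,\sigma|e|^2)$. Solve successively for $z$, for $A$ and for $\theta$ on $[0,i/n]$, $i=1,2,\dots$, using Lemma~\ref{mono}. This gives $(A_n,\theta_n,z_n)$ on $[0,T]$. Let $M_n(x,t)$ be the resulting magnetization and $L_n(t)=\|\partial_tM_n\|_{L^2(Q_t)}<\infty$. By \eqref{en2} and $\|(\theta-\theta^0)_t\|_{L^2(Q_t)}\le\|S\|_{L^2(Q_t)}$,
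\begin{equation}\label{loop}
L_n(t)\le cm_1\|e_n\|^2_{L^4(Q_t)}+C .
\end{equation}
Conversely, Lemma~\ref{mono} with $\tilde M=M_n$ bounds $e_n$ in $L^\infty L^2(G)\cap L^2\XX$ in terms of $L_n(t)$.

\step{Global bound.}
We claim that $\sup_nL_n(T)<\infty$. For $m_1=0$ this is \eqref{loop}. Let $m_1>0$, and let $T_*$ be the supremum of those $t\le T$ for which $\sup_nL_n(t)<\infty$.

For each $t_0<T_*$ the functions $z_n(t)$, $t\le t_0$, are uniformly Lipschitz by \eqref{gradz}. Since $|\partial_tz_n|\le\Lambda$, the family $\{\sigma_w(z_n(t)):n\in\mathbb N,\ t\le T_*\}$ is equicontinuous. By (P3), its projections $\Pi$ are uniformly bounded on $L^5$.

Choose $t_0<T_*$, or $t_0=0$ if $T_*=0$, and $t_1=\min(T,T_*+\eps)$ with $\eps>0$. Put $\hat\sigma(t)=\sigma_w(z_n(\min(t,t_0)))$. If $t_1-t_0$ is small, this choice shows that $\sigma_w(z_n(t))$ is $Z$-regular for all $t\le t_1$, with $Z$ independent of $n$. Now \eqref{GN} and \eqref{loop} give
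\[
L_n(t_1)\le cm_0m_1L_n(t_1)+C(1+L_n(t_1))^{11/12}.
\]
If $c\eps_0\le1/2$, then $L_n(t_1)$ is bounded. Hence $T_*=t_1=T$, and the claim holds. By \eqref{GN}, $e_n$ is bounded in $L^4(Q)$.

\step{Passage to the limit.}
The heat sources are bounded in $L^{5/3}(Q)$. Along a subsequence, $\theta_n$, its delayed version and $z_n$ therefore converge in $L^2(Q)$ and almost everywhere, and $A_n\rightharpoonup A$ in $H^1(0,T;\XX)$. The sequence $\sigma_ne_n$ is bounded in $L^\infty L^2(G)\cap H^1(0,T;\XX')$, so it converges strongly in $L^2\XX'$. Thus $\iint\sigma_n|e_n|^2\to\iint\sigma|e|^2$, and $e_n\to e$ in $L^2L^2(G)$. Testing with $A_n-A$ and using strong monotonicity gives $A_n\to A$ in $L^2\XX$. All nonlinear terms converge, and the limit solves Problem~\ref{problem}.

\subsection{Scale invariant a-priori estimates}

Let $m_1>0$ and let $(A,\theta,z)$ be any solution of Problem~\ref{problem}. From now on $C$ may depend on its norms in \eqref{reg}. We have $S,\theta_t,M_t\in L^2(Q)$, and $z(t)$ is uniformly Lipschitz. So \eqref{half} holds. For $t<0$ put $e=e_0$ and $S=0$, and keep $z,\theta,H$ equal to their initial values. Define
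\[
\ul{\phi}_r^2=\sup_{x\in\Sigma,\ t\le T}\ r^{-2}\int_{t-r^2}^t\av{\phi(s)1_\Sigma}_r^2(x)\,ds .
\]
Then $\ul{\phi}_R\lesssim\ul{\phi}_r$ for $R\ge r$, and $\ul{\phi}_r\lesssim r^{-3/2}\min(\|\phi\|_{L^\infty L^2},\|\phi\|_{L^2L^6})$. We prove that, for small $\eps_0$ and after decreasing $r_0$,
\begin{equation}\label{morrey}
r^2\ul{\nabla e}_r+r\ul{e}_r\lesssim m_0\qquad(r\le r_0).
\end{equation}

\step{First estimate.}
Put $F=H_t$ and $\gamma=(m_1|\theta_t|+C+C|B|)1_\Sigma$. For $t>0$,
\[
F\cdot\curl e\ge(2\Lambda)^{-1}|\curl e|^2-c\gamma^2,\qquad|F|\lesssim|\curl e|+\gamma,\qquad F=\nu_0\curl e\ \text{ in }N .
\]
Apply Lemma~\ref{press}, with $\hat\sigma=\sigma(t)$, to backward difference quotients of \eqref{eqA}. In the limit we get
\begin{equation}\label{eqe}
\sigma e_t+\curl F+\nabla P=\tilde k\quad\text{in }U\times(-\infty,T),\qquad\|\tilde k\|_{L^2(Q)}\le C .
\end{equation}
Here $F,P,\tilde k$ vanish for $t<0$. Let $\eta$ be a parabolic cut-off function for $\BB_r(x)\times(t-r^2,t]$ in $\BB_{2r}(x)\times(t-4r^2,t]$. Test the difference quotients with $\eta^2e$ and pass to the limit. With integrals up to time $t$,
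\[
\iint\eta^2F\cdot\curl e\le\iint\Big(\tfrac12(\sigma\eta^2)_t|e|^2-F\cdot(\nabla\eta^2\times e)+P\,e\cdot\nabla\eta^2+\eta^2\tilde k\cdot e\Big).
\]
Use \eqref{air2} at each positive time with $w=e$, $\ell=r$ and $\delta=r/K$. Since $b\in L^2L^6$ and $B,\nabla e_0\in L^\infty L^2$, we obtain
\[
\ul{\nabla e}_r\le cK^{-1/12}\big(\ul{\nabla e}_r+Kr^{-1}\ul{e}_r\big)+cm_1\ul{\theta_t}_r+CK^{1/12}r^{-3/2}.
\]
Fix a large structural $K$ and use \eqref{air1}. For $\cG=|\nabla e|+|F|+|P|+r|\tilde k|$ this gives
\begin{equation}\label{cacc}
\ul{\cG}_r\le cr^{-1}\ul{e}_r+cm_1\ul{\theta_t}_r+Cr^{-3/2}.
\end{equation}

\step{Second estimate.}
Let $\delta\le r\le r_0$, where $r_0\|\nabla\sigma\|_{L^\infty(Q)}\le1$. Let $\zeta$ be a bump function of mass one, supported in a ball of radius comparable to $\delta$ inside $\BB_\delta(x)\cap\Sigma$. Testing \eqref{eqe} with $\zeta/\sigma$ shows that
\[
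\Big|\frac{d}{dt}\int e\,\zeta\Big|\lesssim\delta^{-4}\int_{\BB_\delta(x)\cap\Sigma}\cG .
\]
With Poincar\'e's inequality, the mean oscillation of $e$ on $(\BB_\delta(x)\cap\Sigma)\times(t-\delta^2,t)$ is thus at most $c\delta\,\cM\cG(x,t)$. Here $\cM$ is the maximal operator over such cylinders of radius at most $cr$, so that $\ul{\cM\cG}_r\lesssim\ul{\cG}_r$. By \eqref{half}, the mean value of $e$ on the same cylinder has modulus at most $cm_0/\delta$. Summing the oscillations over the radii $2^{-i}\delta$, we find almost everywhere
\[
|e|\lesssim\delta\,\cM\cG+m_0/\delta\qquad\text{for all }\delta\le r .
\]
Take for $\delta$ a small structural multiple of $r$ and insert this into \eqref{cacc}. We get
\begin{equation}\label{second}
\ul{\cG}_r+r^{-1}\ul{e}_r\le cm_0r^{-2}+cm_1\ul{\theta_t}_r+Cr^{-3/2}.
\end{equation}
Optimizing in $\delta$ instead gives $|e|^2\lesssim m_0\cM\cG+m_0^2r^{-2}$. Hence
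\begin{equation}\label{joule}
\ul{S}_r\le cm_0^2r^{-2}+cm_0m_1\ul{\theta_t}_r+Cr^{-3/2}.
\end{equation}
This also holds for $r\ge r_0$, because $\ul{S}_r\le r^{-5/2}\|S\|_{L^2(Q)}$.

\step{Third estimate.}
Given a cylinder of radius $r$, split $S$ into its part on the doubled cylinder and the rest. Use maximal $L^2$ regularity for the first part, and $|\cK_t|\lesssim(|x-y|+t^{1/2})^{-5}$ for the second. Since $\theta^0_t\in L^2L^6$,
\begin{equation}\label{third}
\ul{\theta_t}_r\le c\sum_{i\ge0}\ul{S}_{2^ir}+Cr^{-3/2}.
\end{equation}
So \eqref{joule} becomes $\ul{S}_r\le\Phi(r)+cm_0m_1\sum_{i\ge0}\ul{S}_{2^ir}$, where $\Phi(r)=cm_0^2r^{-2}+Cr^{-3/2}$. For $\rho>0$ the number $s_\rho=\sup_{r\ge\rho}\ul{S}_r/\Phi(r)$ is finite. Since $\sum_i\Phi(2^ir)\le2\Phi(r)$, it satisfies $s_\rho\le1+2cm_0m_1s_\rho$. For small $\eps_0$ we conclude that $\ul{S}_r\le2\Phi(r)$ for all $r$. Then \eqref{third} and \eqref{second} give \eqref{morrey}.

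\subsection{Stability estimate}

Since (P6) requires $p>2$, we need an estimate of Meyers type.

\begin{lemm}\label{meyers}
Let $z$ be as in Lemma~\ref{mono}, and let $\mathbf a(x,t)$ be a measurable matrix field, bounded and coercive with structural constants. There is a structural $p\in(2,21/10]$ such that every $w\in H^1(0,T;\XX)$ with
\[
\sigma w_t+\curl(\mathbf a\curl w+F_0)=k+k'\quad\text{in }\XX',
\]
where $k,k'$ are supported in $\overline G$, satisfies on each interval $(0,t)\subset(0,T)$
\[
\|\curl w\|_{L^pL^p}+\|w\|_{L^\infty L^2(G)}\le c\|F_0\|_{L^pL^p}+C\big(\|F_0\|_{L^2L^2}+\|k\|_{L^pL^{8/5}}+\|k'\|_{L^2L^2}+\|w(0)\|_\XX\big).
\]
\end{lemm}

\begin{proof}
Let $\XX_p$ be the analogue of $\XX$ in $W^{1,p}(D)$. We construct a projection $\mathcal P:W^{1,p}(D)^3\to\XX_p$, independent of $p$, by four successive corrections of a field $v$. First subtract a lifting of the tangential trace, supported near $\partial D$. Next subtract the reflected extension of $\nabla\varphi$, where $\Delta\varphi=\dive v$ in $G$ and $\varphi=0$ on $\partial G$. Then cancel the flux through $\partial D$ by a multiple of a fixed Lipschitz field, supported near $\partial D$ and normal to it. Finally remove the divergence by the Bogovski\u\i{} operator of the connected set $D\setminus\overline G$. In $G$ we have $\mathcal Pv=v-\nabla\varphi$, and this map is bounded on $L^p(G)$.

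Put
\[
V_p=\{w\in L^p(\RR;\XX_p):\ w|_G\in H^{1/2,p}(\RR;L^p(G))\}.
\]
By means of $\mathcal P$, this is a retract of the same space with $W^{1,p}(D)$ in place of $\XX_p$. By reflection across $\partial G$, the latter is a retract of the product of $L^p(\RR;W^{1,p}(D))$ and a parabolic Bessel potential space on $\RR^4$. Hence the spaces $V_p$, and their duals, form complex interpolation scales.

Keep $\sigma$ constant in time and put $\mathbf a=I$ outside $(0,t)$. Write $\partial_t=\mathcal H|\partial_t|$, where $\mathcal H$ is the Hilbert transform. Since $\sigma$ is bounded and Lipschitz in time, its commutator with $|\partial_t|^{1/2}$ is bounded on every $L^p$. So
\[
\mathcal Lw=\sigma w_t+\lambda w1_G+\curl(\mathbf a\curl w)
\]
is bounded from $V_p$ to $V_{p'}^*$. It is invertible for $p=2$ and a large structural $\lambda$, since it is coercive when tested with $(1+\eps\mathcal H)w$ for small $\eps$ (Kaplan's argument, see \cite{ABES}). By (P7) it is invertible for some structural $p\in(2,21/10]$, with a structural bound.

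Set the data equal to zero after time $t$, and continue $w$ as a solution up to $t+1$. Testing with $w$ bounds $\|w\|_{L^\infty L^2(G)}$ by the term with $C$ in the assertion. Let $W$ be obtained by extending $w(0)$ to $H^1(\RR^3)$, applying the heat semigroup and then $\mathcal P$. Its norm in $H^1L^2(G)\cap L^p\XX_p$ is at most $C\|w(0)\|_\XX$. Let $\chi=1$ on $[0,t]$ and $\chi=0$ after $t+1$. Then $\tilde w=\chi(w-W)$, extended by zero, belongs to $V_2$, and
\[
\mathcal L\tilde w=-\chi\curl(F_0+\mathbf a\curl W)+\chi(k+k'-\sigma W_t)+(\sigma\chi'+\lambda\chi)(w-W)1_G .
\]
The space $V_{p'}$ embeds into $L^2(G\times\RR)$ and into $L^{p'}L^{8/3}$. So the right-hand side lies in $V_2^*\cap V_{p'}^*$, with the required bound in $V_{p'}^*$. The consistency of the inverses finishes the proof.
\end{proof}

Now let $m_1\ge0$, and let $(A_i,\theta_i,z_i)$, $i=1,2$, be two solutions. By interpolation, $e_i\in L^4L^3(\Sigma)\cap L^{8/3}L^4(\Sigma)$.

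\step{Integrability of the induction.}
Each solution satisfies
\begin{equation}\label{B10}
\|B\|_{L^4(0,T;L^{10}(\Sigma))}\le C .
\end{equation}
Indeed, fix $t$ and let $Y=-\curl(-\Delta)^{-1}(\sigma e1_\Sigma)$ in $\RR^3$. Then $\|Y\|_{L^{10}(U)}\lesssim\|e\|_{L^3(\Sigma)}$. In $U$ the field $\curl(H-Y)$ is a solenoidal gradient, hence harmonic. On any ball compactly contained in $U$ we can therefore write $H=Y'+\nabla\psi$, with $\|Y'\|_{10}\le C(\|e\|_{L^3(\Sigma)}+\|H\|_2)$. The identity $\dive B=0$ reads $\dive(\nu^{-1}(\nabla\psi+Y'+M))=0$. Cut off $\psi$ and apply (P4), first with $s=6$ and then with $s=10$. The constants are uniform in $t$, because $\nu_w(z(t))$ stays in a compact subset of $C(\overline\Sigma)$. This gives \eqref{B10}.

\step{The magnetic equation.}
Put
\[
y(t)=\|\bar\theta\|_{L^p(Q_t)},\qquad n(t)=\|\bar\theta\|_{L^1(0,t;L^{8/3}(\Sigma))},\qquad\cX(t)=d+n(t)+m_1y(t),
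\]
and $\cX(t)=0$ for $t<0$. These quantities are finite. Below, norms in time are taken over $(0,t)$. From \eqref{eqz}, $|\bar z_t|\le C(|\bar\theta|+|\bar z|)$ and $\|\bar z\|_{L^\infty L^{8/3}}\le Cn$. With $F=H_1-H_2$ we have
\begin{equation}\label{diff}
\sigma_1\bar e+\curl F=k+\bar uJ_0\ \text{ in }\XX',\qquad k=-\bar\sigma e_2,\qquad\|k\|_{L^{8/3}L^{8/5}}\le Cn .
\end{equation}
Let $\xi=h(x,z_1,\theta_1,B_1)-h(x,z_1,\theta_1,B_2)$. Define
\[
\mathbf a=|\bar B|^{-2}\big((\xi\cdot\bar B)I+\xi\otimes\bar B-\bar B\otimes\xi\big),
\]
and $\mathbf a=I$ where $\bar B=0$. Then $\mathbf a$ is admissible in Lemma~\ref{meyers}, and $F=\mathbf a\bar B+F_0$ with
\[
|F_0|\le\big(m_1|\bar\theta|+C(1+|B_2|)|\bar z|\big)1_\Sigma .
\]
As $3/8+1/10<1/p$, \eqref{B10} gives $\|F_0\|_{L^pL^p}\le m_1y+Cn$. By interpolation, $\|\bar\theta\|_{L^2(Q_t)}\le\eps y+C_\eps n$ for every $\eps>0$. So Lemma~\ref{meyers} yields
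\begin{equation}\label{Fp}
\|F\|_{L^pL^p}+\|\bar B\|_{L^pL^p}+\|\bar A\|_{L^\infty L^2(G)}\le cm_1y+C(n+d).
\end{equation}

\step{The difference of the Joule terms.}
We have no Lipschitz bound for $\bar e$ itself, so we express it through \eqref{diff}. Apply Lemma~\ref{press} with $\hat\sigma=\sigma_1(t)$, $v=\bar e$ and $s=p$, and test with $\cE Y$. By \eqref{PLs} and (P3),
\begin{gather*}
\int_\Sigma\sigma_1\bar e\cdot Y=\int_\Sigma(\Xi:\nabla Y+k_2\cdot Y)\quad\text{for all }Y\in H^1(\Sigma)^3,\\
\|\Xi\|_p\lesssim\|F\|_p,\qquad\|k_2\|_{8/5}\le C(\|F\|_p+\|k\|_{8/5}).
\end{gather*}
Let $\tilde e=e_1+e_2$. Then $\sigma_1|e_1|^2-\sigma_2|e_2|^2=\sigma_1\bar e\cdot\tilde e+\bar\sigma|e_2|^2$. Taking $Y=\cK\tilde e$ in Duhamel's formula, we get
\begin{equation}\label{duh}
\bar\theta(x,t)=\bar\theta^0(x,t)+\int_0^t\!\int_\Sigma\Big(\cK\,(\Xi:\nabla\tilde e+S_0)+\Xi:(\tilde e\otimes\nabla\cK)\Big),
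\end{equation}
where $\cK=\cK(t-s,x,\cdot)$ and $|S_0|\le|k_2||\tilde e|+C(|\bar z||e_2|^2+|\bar z|+|\bar\theta|)$. The energy estimate gives $\|\bar\theta^0\|_{L^{10/3}(Q)}\le Cd$. Put
\[
\phi(s)=\|\Xi:\nabla\tilde e\|_{L^1(\Sigma)}+\|S_0\|_{L^1(\Sigma)}+\||\Xi||\tilde e|\|_{L^{3/2}(\Sigma)} .
\]
H\"older's inequality and \eqref{Fp} show that
\begin{equation}\label{phi}
\int_0^t\phi+m_1\|S_0\|_{L^{8/7}(Q_t)}\le C\cX(t).
\end{equation}

\step{The heat equation.}
By (P5) and \eqref{duh}, $\|(\bar\theta-\bar\theta^0)(t)\|_{8/3}\le C\int_0^t(t-s)^{-15/16}\phi(s)\,ds$. Integrate in time and split the integral at $t-t_*$, where $0<t_*\le1$. We obtain
\begin{equation}\label{nest}
n(t)\le Cd+Ct_*^{1/16}\cX(t)+C\cX(t-t_*).
\end{equation}

If $m_1>0$ we also estimate $y$. Since $p<40/19$, Young's inequality shows that $\cK$ maps $L^{8/7}$ into $L^p$ in space-time. On time intervals of length $t_*$ its norm is at most $Ct_*^\kappa$, for some $\kappa\in(0,1/16]$. Together with \eqref{phi}, this handles $S_0$.

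For the two terms with $\Xi$, we use $|\cK|\lesssim\varrho^{-3}$ and $|\nabla\cK|\lesssim\varrho^{-4}$, where $\varrho$ is the parabolic distance. The region $\varrho\ge r_0$ contributes at most $C\int_0^t\phi$ at each point $(x,t)$. In the region $\varrho<r_0$ we apply (P6) with $V=|\nabla\tilde e|$, $\alpha=2$ and with $V=|\tilde e|$, $\alpha=1$. By \eqref{morrey} we may take $v_0=cm_0$. Altogether,
\[
m_1y(t)\le cm_0m_1\|F\|_{L^pL^p}+Cd+Ct_*^\kappa\cX(t)+C\cX(t-t_*).
\]
Insert \eqref{Fp}. For small structural $\eps_0$ the term $cm_0m_1\cdot m_1y$ is absorbed. With \eqref{nest} we arrive, for all $m_1\ge0$, at
\[
\cX(t)\le Cd+Ct_*^\kappa\cX(t)+C\cX(t-t_*).
\]
Choose $t_*$ with $Ct_*^\kappa\le1/2$. Finitely many iterations give $\cX(T)\le Cd$. Testing \eqref{diff} with $\bar e$, which is bounded in $L^2\XX$, gives $\|\bar e\|^2_{L^2L^2(G)}\le Cd$. In view of \eqref{Fp}, this proves \eqref{stab} and uniqueness. The proof of Theorem~\ref{th1} is complete.\qed

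\section{Proof of Theorem~\ref{th2}}

We construct a self-similar hot spot which ignites at an interior point without any applied current. Assume $0\in\Sigma$. In this section $c$ and $C$ denote positive constants that are independent of the parameters $R$ and $\eps$ below.

\step{The electric profile.}
Let $r=|y|$, let $\mathbf k$ be the third unit vector, and put
\[
\mathbf e_\infty=\curl\big(a(r)\,\mathbf k\times y\big)+b(r)\,\mathbf k\times y,\qquad a=(1+r^2)^{-2},\quad b=4(1+r^2)^{-3}.
\]
This is the classical Hopf field. With the polar angle $\vartheta$,
\[
|\mathbf e_\infty|^2=4a^2\cos^2\vartheta+\big((2a+ra')^2+r^2b^2\big)\sin^2\vartheta=4(1+r^2)^{-4}.
\]
Taylor expansion gives $\mathbf e_\infty(0)=2\mathbf k$ and $\Delta\mathbf e_\infty(0)=-40\mathbf k$.

Multiply $a$ and $b$ by a radial cut-off function $\chi(r/R)$, equal to $1$ on $\BB_R$ and supported in $\BB_{2R}$. Call the resulting field $\mathbf e$. Then $|\mathbf e|^2$ is even and at most $C(1+r^2)^{-4}$. Moreover $\mathbf e=\curl\psi$ for some $\psi\in C_c^\infty(\BB_{2R})^3$. The field $\curl\mathbf e-20\,y\cdot\nabla\psi$ has curl $-\Delta\mathbf e-20(\mathbf e+y\cdot\nabla\mathbf e)$, which vanishes at $0$. Its first order Taylor polynomial at $0$ is therefore a gradient. Subtracting a compactly supported gradient, we obtain $\mathbf n\in C_c^\infty(\BB_{2R})^3$ with
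\begin{equation}\label{defn}
\curl\mathbf n=-\Delta\mathbf e-20(\mathbf e+y\cdot\nabla\mathbf e),\qquad\mathbf n(y)=O(|y|^2).
\end{equation}

\step{The thermal profile.}
Let $\alpha,\eps>0$, $\sigma_w=40/\eps^2$ and $\nu\equiv1$. Put
\[
y=\frac{x}{\eps\sqrt t},\qquad e(x,t)=\alpha t^{-1/2}\mathbf e(y).
\]
The solution of $\theta_t-\Delta\theta=\sigma_w|e|^2$ in $\RR^3$ with zero initial value is $\theta=40\alpha^2\Theta(y)$, where $\Theta>0$ is even, tends to zero at infinity, and solves
\[
-\Delta\Theta-\tfrac12\eps^2\,y\cdot\nabla\Theta=|\mathbf e|^2 .
\]
A multiple of $(1+r^2)^{-1/2}$ is a supersolution, so $\Theta\le C(1+r^2)^{-1/2}$. By interior estimates, as $\eps\to0$ the function $\Theta$ converges in $C^2_{\rm loc}$ to the Newtonian potential $\Theta_0$ of $|\mathbf e|^2$.

The potential $\Theta_\infty$ of $|\mathbf e_\infty|^2$ is radial, and $-y\cdot\nabla\Theta_\infty\ge cr^2(1+r)^{-3}$. The difference $|\mathbf e|^2-|\mathbf e_\infty|^2$ is even, vanishes in $\BB_R$ and is bounded by $Cr^{-8}$. Hence $|\nabla(\Theta_0-\Theta_\infty)|\le CR^{-8}r$. For large $R$ we get $-y\cdot\nabla\Theta_0\ge cR^{-6}r^2$ in $\BB_{R^2}$. Also $\Theta_0\ge c/R$ on $\partial\BB_{2R}$. Fix $R$ large and then $\eps$ small. Since $\nabla\Theta(0)=0$, the $C^2$ convergence gives
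\begin{equation}\label{monot}
-y\cdot\nabla\Theta\ge cR^{-6}|y|^2\ \text{ in }\BB_{R^2},\qquad\sup_{|y|\ge R^2}\Theta<\min_{|y|=2R}\Theta .
\end{equation}

\step{The magnetization law.}
Put $\mathbf m(y)=2\alpha\eps^{-1}\int_1^\infty\mathbf n(sy)\,ds/s$. This field is bounded and vanishes outside $\BB_{2R}$. It satisfies $y\cdot\nabla\mathbf m=-2\alpha\eps^{-1}\mathbf n$, so that $\partial_t\mathbf m(y)=\alpha(\eps t)^{-1}\mathbf n(y)$. By \eqref{defn}, $\sigma_we_t+\curl\curl e=\curl\partial_t\mathbf m(y)$. Hence $A=\int_0^te$ solves
\[
\sigma_wA_t+\curl\big(\curl A-\mathbf m(y)\big)=0 .
\]
For $x\ne0$ and $\hat x=x/|x|$ define $M(x,\cdot)$ by
\[
M\big(x,\,40\alpha^2\Theta(s\hat x)\big)=\mathbf m(s\hat x),\qquad0<s\le2R .
\]
Extend it by zero to lower temperatures and as a constant to higher ones. By \eqref{monot}, $M$ is well defined and $M(x,\theta(x,t))=\mathbf m(y)$ for all $x\neq0$ and $t>0$. By \eqref{defn} and \eqref{monot}, the quotient $|\mathbf n|/|y\cdot\nabla\Theta|$ is bounded on $\BB_{2R}$. Thus $M$ satisfies Hypothesis~\ref{hyp}(ii) with $m_0=c_0\alpha$ and $m_1=c_1/\alpha$, where $c_0,c_1$ do not depend on $\alpha$. Put $E_0=c_0c_1$ and $\Lambda=\sigma_w$.

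\step{The two solutions.}
Take $\sigma_i=\tau=1$, and let $z_{eq},f,u,A_0,e_0,\theta_0$ vanish. Choose $T$ so small that $\overline{\BB}_{2R\eps\sqrt T}\subset\Sigma$. Let $g=\partial_n\theta+\theta$ on $\partial\Sigma$. The function $\theta$ is smooth near $\partial\Sigma\times[0,T]$, so a cut-off argument and maximal regularity give $\theta^0\in W^{2,1}_6(Q)$. Hypothesis~\ref{hyp} therefore holds.

By scaling, $\|e(t)\|_2^2$ is proportional to $t^{1/2}$, while $\|\nabla e(t)\|_2^2$ and $\|e(t)\|_4^4$ are proportional to $t^{-1/2}$. So $(A,\theta,0)$ satisfies \eqref{reg} and solves Problem~\ref{problem}, with $A\ne0$.

On the other hand, $\alpha^{-2}\theta^0$ is continuous on $\overline Q$, independent of $\alpha$, and zero at $t=0$. After decreasing $T$, we have $\theta^0<40\alpha^2\min_{|y|=2R}\Theta$ in $Q$. Then $M(x,\theta^0)=0$, and $(0,\theta^0,0)$ is a second solution. As $\alpha>0$ is arbitrary, Theorem~\ref{th2} is proved.\qed

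\end{document}
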